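# The support theorem for stochastic differential equations with an arbitrary maximal monotone drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Stroock–Varadhan support theorem for $dX+A(X)\,dt\ni b(X)\,dt+\sigma(X)\circ dw$, for every maximal monotone operator $A$ in finite dimension, in the $p$-variation topology for every $p>2$. Both inclusions are quantitative. Wong–Zakai approximations converge at rate $(\log n/n)^{1/4}$. When $w$ is conditioned to a $\delta$-tube around a Cameron–Martin path, the solution is within $O(\sqrt\delta)$ of the controlled trajectory. Planar examples show that the exponents $1/4$ and $1/2$ are optimal. The results extend to a class of stochastic variational inequalities in Hilbert space.

## 1. Introduction

Let $w$ be a $d$-dimensional Brownian motion on $[0,T]$, with its usual filtration, and let $A$ be maximal monotone. We study

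$$dX+A(X)\,dt\ni b(X)\,dt+\sigma(X)\circ dw,\qquad X_0=x\in\overline{D(A)}.\tag{1}$$

### Previous results

For $A=0$ the support of the law of $X$ was found by Stroock and Varadhan [SV]. See [LZZ] for locally Lipschitz coefficients and [KKM] for SPDEs with single-valued locally monotone drift.

Ren and Xu [RX2] proved the support theorem for (1) in the locally uniform topology. They assume that $b,\sigma\in C_b^3$ and that $A=\partial\varphi$, where $D(\varphi)$ is closed with nonempty interior and $\varphi$ is bounded on it. As reported there, Xu had obtained approximate continuity for bounded $A$, and [RX1] contains a limit theorem in which $A$ is also regularized.

The stronger later results that I know concern normal reflection, including in nonconvex domains. Wong–Zakai convergence, with rates, is proved in [AS, Z, A1]. Ren and Wu [RW] proved approximate continuity at smooth paths, without a rate, and a support theorem in Hölder norm. Aida [A2] weakened the assumptions on the domain. Both papers take $\sigma\in C_b^2$.

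Well-posedness is known much more generally: when $D(A)$ has interior points [C], in Hilbert space under a coercivity condition [R], and for every $A$ in finite dimension [GPS]. We prove the support theorem for all these finite-dimensional operators, and in Hilbert space under a condition of the type in [R].

### Notation

For a path $f$ we write $f_{s,t}=f_t-f_s$. We denote the supremum norm by $\|f\|$, the Hölder seminorm by $[f]_\alpha$, and the total variation on $[s,t]$ by $\operatorname{Var}_s^tf$. We put $\operatorname{Var}f=\operatorname{Var}_0^Tf$. Norms of vectors are Euclidean or Hilbert norms.

The separable spaces $\mathcal V^p$ and $\mathcal C^\alpha$ are the closures of the piecewise linear paths in the $p$-variation and $\alpha$-Hölder norms. The Cameron–Martin space is $\mathcal H$. The path $w^n$ is the linear interpolation of $w$ at the times $iT/n$, and $\varepsilon_n=(\log n/n)^{1/2}$.

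We write $\Xi=O_P(a)$ if $\lim_{\lambda\to\infty}\limsup P(|\Xi|>\lambda a)=0$. The $\limsup$ is taken as $n\to\infty$ or $\delta\downarrow0$, and the probability measure may depend on $\delta$.

### Results in finite dimension

Translate so that $0\in D(A)$, and let $\pi$ be the orthogonal projection onto the span of $D(A)$. A solution of (1) is a continuous adapted pair $(X,K)$ such that:

- $X_t\in\overline{D(A)}$ and $X=x+\int b(X)\,dt+\int\sigma(X)\circ dw-K$;
- $\pi K$ has bounded variation;
- $\langle X_t-p_t,\,d\pi K_t-q_t\,dt\rangle\ge0$ for all continuous $p,q$ with $q_t\in Ap_t$.

The Stratonovich correction is $\frac12\sum_jD\sigma_j\,\pi\sigma_j$. If $D(A)$ has interior points, then $\pi=I$ and this is the definition in [C, RX2].

For $h\in\mathcal H$, let $(\xi^h,\eta^h)$ be the solution with $\dot h\,dt$ in place of $\circ\,dw$. Let $\mathcal H_*$ be the set of $h$ for which it exists on all of $[0,T]$.

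**Theorem 1.** *Let $A$ be any maximal monotone operator on a Euclidean space. Let $b,\sigma,D\sigma$ be locally Lipschitz, and assume that $X$ does not explode on $[0,T]$. Let $\mathcal E=\mathcal V^p\times\mathcal V^q$ with $p,q>2$. If $D(A)$ has interior points, any $q>1$ is allowed.*

*(a) The support of the law of $(X,K)$ in $\mathcal E$ is the closure of $\{(\xi^h,\eta^h):h\in\mathcal H_*\}$. Smooth controls give the same closure.*

*(b) We have $P(w^n\in\mathcal H_*)\to1$ and $(\xi^{w^n},\eta^{w^n})\to(X,K)$ in $\mathcal E$ in probability. Moreover*
$$\|\xi^{w^n}-X\|+\|\eta^{w^n}-K\|=O_P\big((\log n/n)^{1/4}\big).$$

*(c) Let $h\in\mathcal H_*$. Under $P_\delta=P(\,\cdot\mid\|w-h\|<\delta)$ we have $(X,K)\to(\xi^h,\eta^h)$ in $\mathcal E$ in probability as $\delta\downarrow0$. Moreover*
$$\|X-\xi^h\|+\|K-\eta^h\|=O_P(\delta^{1/2}).$$

*(d) If $A=\partial\varphi$ with $\varphi$ bounded on bounded subsets of $D(\varphi)$, then (a)–(c) also hold in $\mathcal C^\alpha\times\mathcal C^\alpha$ for every $\alpha<1/2$.*

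For $b,\sigma\in C_b^3$ nothing explodes. So Theorem 1, applied for every $T$, contains the main theorem of [RX2]. It also covers operators without a potential, singular barriers such as the logarithmic repulsion in Dyson's model, and domains without interior.

The ranges of topologies cannot be enlarged in general:

- Brownian motion has infinite $2$-variation, so $p=2$ fails.
- For reflected Brownian motion on a half-line, $K$ is singular while every $\eta^h$ is absolutely continuous. So $q=1$ fails.
- Take $Au=-e^{1/u}$ on $(0,\infty)$ and $x=b=\sigma=0$. Then $t=\int_0^{X_t}e^{-1/u}du$, so $X_t\ge1/\log(1/t)$ for small $t$. Thus (d) needs a hypothesis on $A$.

The exponents in the rates are also optimal.

**Theorem 2.** *Let $T=d=1$ and $b=0$, and let the state space be $\mathbb R^2$.*

*(a) There are a maximal monotone $A$, a linear $\sigma$ and a point $x\in\operatorname{int}D(A)$ with the following property. Along a subsequence, $n^{1/4}(\log n)^{1/2}|\xi^{w^n}_1-X_1|$ converges in probability to a random variable that is not almost surely zero.*

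*(b) There are a subdifferential $A$, a constant $\sigma$ and $c_0>0$ such that, for $x=0$, $h=0$ and all small $\delta$,*
$$P_\delta\big(|X_1-\xi^0_1|\ge c_0\,\delta^{1/2}/\log(1/\delta)\big)\ge c_0.$$

We do not determine the optimal logarithmic factors, and we do not treat nonconvex domains.

Theorem 1 is deduced from its Hilbert space version, Theorem 4. The proof in [RX2] rests on an $L^2$ bound for the velocity of the approximations, which uses the bounded potential. We use instead two energy inequalities, (4) and (5) below, in which $A$ appears only through a total variation.

## 2. The Hilbert space setting

Let $H,U$ be separable Hilbert spaces, let $B:U\to H$ be bounded and linear, and put $Q=B^*B$. Let $A$ be maximal monotone on $H$. Following Răşcanu [R], assume that for some $a\in H$, $r>0$ and $\mu\ge0$,

$$r|B^*y|\le\langle y,u-a\rangle+\mu(1+|u-a|^2)\qquad\text{whenever }y\in Au.\tag{H}$$

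This holds in the following three cases.

1. *$U=H$, $B=I$ and $\operatorname{int}D(A)\ne\emptyset$.* Then $A$ is bounded on some closed ball $\bar B(a,r)\subset D(A)$. Apply monotonicity between $u$ and $a+re$, and take the supremum over $|e|=1$.

2. *$U=\mathbb R^l$ and, for some $a$ and $\epsilon>0$, all the points $a\pm\epsilon Be_i$ lie in $\operatorname{conv}D(A)$, or in $D(\varphi)$ if $A=\partial\varphi$.* Each such point $p$ satisfies $\langle y,p-u\rangle\le C(1+|u|)$. This follows from convex combinations of monotonicity inequalities, or from $\langle y,p-u\rangle\le\varphi(p)-\varphi(u)$ and an affine minorant of $\varphi$. Hence $\epsilon|\langle y,Be_i\rangle|\le\langle y,u-a\rangle+C(1+|u|)$.

3. *$\dim H<\infty$, $U=H$, $B=\pi$, and $A$ is arbitrary.* Use case 2 with $a$ in the relative interior of $\operatorname{conv}D(A)$.

Case 2 includes the total variation flow in $L^2$ with $Be_i\in BV\cap L^2$. It also includes the heat equation with the obstacle $u\ge0$ and $Be_i\in H^1_0$; take $a=\sum|Be_i|$. In these examples the noise coefficient below depends on finitely many linear functionals of the solution.

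### The Skorokhod map

Let $z=z_0+v+Qm$, where $m,v$ are continuous $U$-valued paths and $v$ has bounded variation. Define, path by path,

$$\int_s^t\langle z,\circ\,dm\rangle=\langle z_s,m_{s,t}\rangle+\tfrac12|Bm_{s,t}|^2+\int_s^t\langle m_{\theta,t},dv_\theta\rangle.\tag{2}$$

The last term is bounded by $\operatorname{osc}_{[s,t]}m\cdot\operatorname{Var}_s^tv$. The expression (2) is stable under uniform convergence of $z,m,v$ when $\operatorname{Var}v$ stays bounded.

For absolutely continuous $m$, (2) is the ordinary integral. If $dm=\gamma_0\,dt+\sum_j\gamma_j\,dw^j$ and $z$ is adapted, Itô's product rule gives

$$\int\langle z,\circ\,dm\rangle=\int\langle z,dm\rangle+\tfrac12\sum_{j=1}^d\int|B\gamma_j|^2dt.\tag{3}$$

Call $(x,f,m)$ *regular* if $x\in D(A)$, $f\in C^1([0,T];H)$, $m\in C^2([0,T];U)$ and $m_0=0$. For regular data, the problem $\dot u+Au\ni f+B\dot m$, $u_0=x$, has a unique Lipschitz solution $u=\Gamma(x,f,m)$ [Br, Ch. III]. The next lemma is essentially due to Răşcanu [R]. We include a proof.

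**Lemma 3.** *The map $\Gamma$ extends continuously, for the uniform norms, to all $x\in\overline{D(A)}$ and all continuous $f,m$ with $m_0=0$. The path*
$$k=B^*\Big(x+\int_0^\cdot f+Bm-u\Big)$$
*has bounded variation. Thus $B^*u=B^*x+v+Qm$, where $v=B^*\int f-k$. For any two solutions $u,u'$ and $s\le t$,*

$$\begin{aligned}\tfrac12|u_t-a|^2+r\operatorname{Var}_s^tk\le{}&\tfrac12|u_s-a|^2+\int_s^t\big[\langle u-a,f\rangle+\mu(1+|u-a|^2)\big]\\&+\int_s^t\langle B^*(u-a),\circ\,dm\rangle,\end{aligned}\tag{4}$$

$$\tfrac12|u_t-u'_t|^2\le\tfrac12|u_s-u'_s|^2+\int_s^t\langle u-u',f-f'\rangle+\int_s^t\langle B^*(u-u'),\circ\,d(m-m')\rangle.\tag{5}$$

*Proof.* Let regular data $(x^n,f^n,m^n)$ converge to $(x,f,m)$. Put $y^n=f^n+B\dot m^n-\dot u^n\in Au^n$, so that $\dot k^n=B^*y^n$.

Fix a smooth $\tilde m$ with $\|m^n-\tilde m\|\le r/2$ for large $n$. By (H), the path $p=u^n-a-B(m^n-\tilde m)$ satisfies
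$$\tfrac12\tfrac d{dt}|p|^2=\langle p,f^n+B\dot{\tilde m}\rangle-\langle y^n,u^n-a\rangle+\langle\dot k^n,m^n-\tilde m\rangle\le C(1+|p|^2)-\tfrac r2|\dot k^n|.$$
Hence $\sup_n\operatorname{Var}k^n<\infty$.

By monotonicity, $p=u^n-u^l-B(m^n-m^l)$ satisfies
$$\tfrac12\tfrac d{dt}|p|^2\le|p|\,|f^n-f^l|+\|m^n-m^l\|\,(|\dot k^n|+|\dot k^l|).$$
So $(u^n)$ is uniformly Cauchy, which gives the extension.

For regular data, (4) and (5) follow by differentiation from (H) and monotonicity. They pass to the limit by the stability of (2) and the lower semicontinuity of the variation. ∎

By (5), $\Gamma$ is nonanticipative. By continuity, a solution restricted to $[s,T]$ is the solution started from $u_s$ at time $s$.

### The general theorem

Let $b:H\to H$ and $g_1,\dots,g_d:U\to U$. Write $g(z)e=\sum_jg_j(z)e^j$ for $e\in\mathbb R^d$, and put $c=\frac12\sum_jDg_j\,Qg_j$. A solution of
$$dX+A(X)\,dt\ni b(X)\,dt+Bg(B^*X)\circ dw$$
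is a continuous adapted process $X$ such that

$$X=\Gamma(x,b(X),M),\qquad M=\int_0^\cdot g(Y)\,dw+\int_0^\cdot c(Y)\,dt,\qquad Y=B^*X.\tag{6}$$

Let $k,v$ be the associated paths from Lemma 3. The controlled trajectory $S(h)=(\xi^h,m^h,k^h)$ is defined by
$$\xi^h=\Gamma(x,b(\xi^h),m^h),\qquad m^h=\int_0^\cdot g(B^*\xi^h)\dot h\,dt.$$
Again $\mathcal H_*$ is the set of $h$ for which it exists on $[0,T]$.

**Theorem 4.** *Assume (H). Let $b,g,Dg$ be Lipschitz on bounded sets, and assume that (6) has a solution on $[0,T]$. Let $\alpha<1/2$ and $q>1$. Then statements (a)–(c) of Theorem 1 hold for $(X,M,k)$ and $S(h)$ in*
$$C([0,T];H)\times\mathcal C^\alpha(U)\times\mathcal V^q(U),$$
*with the same uniform rates for all three components. If $A=\partial\varphi$ with $\varphi$ bounded on bounded subsets of $D(\varphi)$, the first factor may be replaced by $\mathcal C^\alpha(H)$.*

**Until Section 5 we assume that $b,g,Dg$ are bounded and Lipschitz.** Then so is $c$. Constants $C$ never depend on $n$ or $\delta$.

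Under this assumption both equations are well posed. Indeed, let $\bar X,\bar X'$ be the right-hand sides of (6) computed from adapted continuous processes $X,X'$. Then (5), (3), stopping, and the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities give
$$E\sup_{s\le t}|\bar X_s-\bar X'_s|^2\le C\int_0^tE\big(1\wedge|X_s-X'_s|^2\big)\,ds.$$
Picard iteration gives existence. The same estimate gives uniqueness up to any stopping time.

For the controlled equation, (5) gives the analogous bound $\sup_{s\le t}|\bar\xi_s-\bar\xi'_s|\le C\int_0^t(1+|\dot h|)|\xi-\xi'|$. So $\mathcal H_*=\mathcal H$. In the same way, (3)–(5) and Gronwall's lemma give

$$E\operatorname{Var}k<\infty,\qquad\operatorname{Var}k^h\le C_h,\qquad\|\xi^h-\xi^{h'}\|\le C_h|h-h'|_{\mathcal H},\tag{7}$$

with $C_h$ bounded on bounded subsets of $\mathcal H$.

## 3. Wong–Zakai approximation

Write $(X^n,M^n,k^n)=S(w^n)$, and define $Y^n,v^n$ accordingly.

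**Proposition 5.** *For every $\alpha<1/2$,*
$$\|X^n-X\|+\|M^n-M\|+\|k^n-k\|=O_P(\varepsilon_n^{1/2}),\qquad[M^n]_\alpha+\operatorname{Var}k^n=O_P(1).$$

*Proof.* Put $\tau=T/n$, $t_i=i\tau$, $I_i=[t_i,t_{i+1}]$, $\Delta_i=w_{t_i,t_{i+1}}$ and $\omega=\max_i|\Delta_i|$. A subscript $i$ on a path denotes its value at $t_i$. Let $\ell_i$ and $\ell_i^n$ be the variations of $v$ and $v^n$ on $I_i$. The restriction of $S(w^n)$ to $[0,t_i]$ is $\mathcal F_{t_i}$-measurable.

A continuous Hilbert-valued martingale started at $0$, with quadratic variation at most $s$, exceeds $\lambda$ in norm with probability at most $Ce^{-\lambda^2/(Cs)}$ [KS]. Hence
$$\omega+\max_i\operatorname{osc}_{I_i}M=O_P(\varepsilon_n).$$

**Step 1: expansion on one cell.** On $I_i$ we have $|\dot M^n|\le C|\Delta_i|/\tau$, so $|Y^n_t-Y^n_i|\le C|\Delta_i|+\ell^n_i$. Therefore

$$|\dot M^n_t-g(Y^n_i)\Delta_i/\tau|\le C|\Delta_i|(|\Delta_i|+\ell_i^n)/\tau.\tag{8}$$

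On $\{\omega\le1\}$ it follows that
$$Y^n_t=Y^n_i+Qg(Y^n_i)w^n_{t_i,t}+O(|\Delta_i|^2+\ell^n_i).$$
Insert this in $g$, use the Lipschitz bounds on $g$ and $Dg$, and integrate against $dw^n$. This gives

$$M^n_{t_i,t_{i+1}}=g(Y^n_i)\Delta_i+\tau c(Y^n_i)+q_i+R_i,\tag{9}$$

where
$$q_i=\tfrac12\sum_{j,l}(Dg_j\,Qg_l)(Y_i^n)\,(\Delta_i^j\Delta_i^l-\tau1_{j=l})$$
and $|R_i|\le C\omega(|\Delta_i|^2+\ell_i^n)$ on $\{\omega\le1\}$. The $q_i$ are martingale differences with $E|q_i|^2\le C\tau^2$.

**Step 2: an a priori bound.** Put $V=1+|X^n-a|^2$. Fix $R\ge1$ and let $\nu=n\wedge\min\{i:V_i>R\}$. Constants in this step do not depend on $R$. The martingale
$$\mathcal M_l=\sum_{i<l\wedge\nu}\langle B^*(X^n_i-a),\,g(Y^n_i)\Delta_i+q_i\rangle$$
satisfies $E\max_l|\mathcal M_l|\le C\sqrt R$.

Let $t\le t_\nu$. Apply (4) and (2) on each cell up to time $t$. Use (9) on the complete cells, and $|M^n_{t_i,t}|\le C\omega$ on the last one. On $\{\omega\le1\}$, summation gives
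$$\tfrac12V_t+r\operatorname{Var}_0^tk^n\le C\int_0^tV+\Xi+C\sqrt R\,\omega\operatorname{Var}_0^tk^n,$$
where
$$\Xi=\max_l|\mathcal M_l|+C\sqrt R\Big(1+\sum_i|\Delta_i|^2\Big),\qquad E\Xi\le C\sqrt R.$$

With probability tending to one, $\omega\le1$ and $C\sqrt R\,\omega\le r/2$. On that event Gronwall's lemma gives
$$\sup_{t\le t_\nu}V_t+\operatorname{Var}_0^{t_\nu}k^n\le C\Xi.$$
If also $C\Xi\le R$, then $\nu=n$. Thus
$$\limsup_nP(\|V\|+\operatorname{Var}k^n>R)\le CR^{-1/2}.$$
In particular $\|X^n\|$, $\operatorname{Var}k^n$ and $\sum_i\ell_i^n$ are $O_P(1)$.

**Step 3: the error.** Put $Z=X-X^n$, $N=M-M^n$ and $o_i=\operatorname{osc}_{I_i}N$. By (9),

$$N_{t_i,t_{i+1}}=\chi_i+e_i+\tau\big(c(Y_i)-c(Y^n_i)\big)+\rho_i,\tag{10}$$

where
$$\chi_i=(g(Y_i)-g(Y^n_i))\Delta_i,\qquad e_i=\int_{I_i}(g(Y)-g(Y_i))\,dw-q_i,$$
$$\rho_i=\int_{I_i}(c(Y)-c(Y_i))\,dt-R_i.$$

Both $\chi_i$ and $e_i$ are martingale differences. Since $g$ is bounded and Lipschitz,
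$$|g(Y_t)-g(Y_i)|^2\le C\big((\operatorname{osc}_{I_i}M)^2+\ell_i\big)\qquad(t\in I_i).$$
Together with (7) and Step 2, this gives

$$E\sum_i|e_i|^2\le C\tau,\qquad\sum_i|\rho_i|+\max_io_i+\sum_io_i(\ell_i+\ell^n_i)=O_P(\varepsilon_n).\tag{11}$$

For $t\in I_i$, (5) and (2) give
$$|Z_t|^2\le|Z_i+BN_{t_i,t}|^2+C\int_{t_i}^t|Z|^2+2o_i(\ell_i+\ell_i^n).$$
By Gronwall's lemma,

$$\sup_{I_i}|Z|^2\le C\big(|Z_i|^2+o_i^2+o_i(\ell_i+\ell^n_i)\big).\tag{12}$$

Now take $t=t_{i+1}$ in the preceding inequality, bound the integral by (12), and use (10). We get
$$|Z_{i+1}|^2\le|Z_i|^2+C|Z_i|^2(\tau+|\Delta_i|^2)+2\langle B^*Z_i,\chi_i+e_i\rangle+\gamma_i,$$
where
$$\gamma_i=C\big(|Z_i||\rho_i|+|\rho_i|^2+|e_i|^2+\tau o_i^2+o_i(\ell_i+\ell_i^n)\big).$$
Each $\gamma_i$ is nonnegative and $\mathcal F_{t_{i+1}}$-measurable. By (11) and Step 2, $\sum_i\gamma_i=O_P(\varepsilon_n)$.

Fix $\lambda\ge1$. The events $G_l=\{\sum_{i<l}\gamma_i\le\lambda\varepsilon_n\}\in\mathcal F_{t_l}$ decrease in $l$. Put $D_l=1_{G_l}|Z_l|^2$ and $D_l^*=\max_{i\le l}D_i$. Then
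$$D_l\le\lambda\varepsilon_n+C\sum_{i<l}D_i(\tau+|\Delta_i|^2)+2\Big|\sum_{i<l}1_{G_i}\langle B^*Z_i,\chi_i+e_i\rangle\Big|.$$
By induction each $D_l$ is integrable. By BDG and Young's inequality, the expected running maximum of the last term is at most
$$\tfrac12ED_l^*+C\sum_{i<l}\big(\tau ED_i+E|e_i|^2\big).$$
The discrete Gronwall lemma now gives $ED_n^*\le C\lambda\varepsilon_n$.

Since $\limsup_nP(G_n^c)\to0$ as $\lambda\to\infty$, we obtain $\max_i|Z_i|^2=O_P(\varepsilon_n)$. By (12), $\|Z\|^2=O_P(\varepsilon_n)$.

The martingale $\sum1_{G_i}\chi_i$ has second moment at most $C\lambda\varepsilon_n$, and it equals $\sum\chi_i$ on $G_n$. So (10), (11) and Doob's inequality give $\|N\|=O_P(\varepsilon_n^{1/2})$. The bound for $k^n-k$ follows from the definition of $k$.

**Step 4: the Hölder bound.** Let $J^n$ be the linear interpolation of the sums $\sum_{i<l}g(Y_i^n)\Delta_i$. It interpolates a stochastic integral with a bounded adapted integrand. Interpolation increases a Hölder seminorm by a factor of at most $3$, so Kolmogorov's criterion gives $[J^n]_\alpha=O_P(1)$.

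By (8) and Cauchy–Schwarz,
$$|(M^n-J^n)_{s,t}|\le C(t-s)^{1/2}\Big(\tau^{-1}\sum_i|\Delta_i|^4\Big)^{1/2}+C\omega\operatorname{Var}v^n\cdot\min\Big(1,\frac{t-s}\tau\Big).$$
Since $E\sum_i|\Delta_i|^4\le C\tau$ and $\omega\tau^{-\alpha}=O_P(1)$, we conclude that $[M^n]_\alpha=O_P(1)$. ∎

## 4. Conditioning on a tube

Fix $h\in\mathcal H$ and $0<\delta\le1/2$. Put $\xi=\xi^h$ and $W=w-h$.

**Proposition 6.** *Under $P_\delta$, for every $\alpha<1/2$,*
$$\|X-\xi\|+\|M-m^h\|+\|k-k^h\|=O_P(\delta^{1/2}),\qquad[M]_\alpha+\operatorname{Var}k=O_P(1).$$

### Change of measure

We use Anderson's inequality [An]: translating a symmetric convex set does not increase its measure under a centred Gaussian law.

Let $\tilde P$ be the Cameron–Martin measure under which $W$ is a Brownian motion, and put $\tilde P_\delta=\tilde P(\,\cdot\mid\|W\|<\delta)$. With $I=\int_0^T\dot h\,dW$ we have
$$\frac{dP_\delta}{d\tilde P_\delta}=\frac{e^{-I}}{\tilde E_\delta e^{-I}}.$$
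The denominator is at least $1$, by symmetry and Jensen's inequality. By the Cameron–Martin formula and Anderson's inequality,
$$\tilde E_\delta e^{-2I}=e^{2|h|_{\mathcal H}^2}\,\frac{\tilde P(\|W-2h\|<\delta)}{\tilde P(\|W\|<\delta)}\le e^{2|h|_{\mathcal H}^2}.$$
Hence $P_\delta(F)\le e^{|h|^2_{\mathcal H}}\tilde P_\delta(F)^{1/2}$ for every event $F$.

It therefore suffices to prove Proposition 6 under $\tilde P_\delta$. Since $\tilde P_\delta\ll P$, identities between stochastic integrals remain valid.

**Lemma 7.** *Under $\tilde P_\delta$ we have $dW=d\beta+\zeta\,dt$, where $\beta$ is a Brownian motion and $\zeta_t$ is a scalar multiple of $W_t$. With $s_i=(i\delta^2)\wedge T$,*

$$\tilde E_\delta\int_0^T|\zeta|^2\le C\delta^{-2},\qquad\tilde E_\delta\max_i\int_{s_i}^{s_{i+1}}|\zeta|^2\le C\log(1/\delta).\tag{13}$$

*Proof.* Let $\psi(t,z)$ be the probability that Brownian motion started at $z$ stays in the ball $\{|\cdot|<\delta\}$ for time $T-t$. For $t<T$ and $|z|<\delta$, this function is smooth, positive and radial, and it solves the backward heat equation. Doob's transform gives the decomposition with $\zeta_t=\nabla\log\psi(t,W_t)$.

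Put $\Psi_t=\psi(t,W_t)$ and $\varpi(t)=\tilde P(\sup_{s\le t}|W_s|<\delta)$. The small-ball asymptotics $P(\sup_{[0,1]}|w|<\epsilon)\sim c_1e^{-c_2/\epsilon^2}$ [IW, §VI.8] and scaling show that $\varpi(t)\asymp e^{-c_2t/\delta^2}$, uniformly in $t\ge0$ and $\delta$.

Anderson's inequality gives $\Psi_t\le\varpi(T-t)$. The Markov property gives $\tilde E_\delta\Psi_s^{-1}=\varpi(s)/\varpi(T)$. So for $s<t<T$ with $t-s\le\delta^2$,
$$\tilde E_\delta(\Psi_t/\Psi_s)\le\varpi(T-t)\varpi(s)/\varpi(T)\le C.$$

Put $J=\int_s^t\zeta\,d\beta$ and $\Lambda=\int_s^t|\zeta|^2$. Itô's formula gives $\Psi_t/\Psi_s=e^{J+\Lambda/2}$. Also $\tilde E_\delta e^{-J/2-\Lambda/8}\le1$. By Hölder's inequality,
$$\tilde E_\delta e^{\Lambda/12}=\tilde E_\delta\big[(e^{J+\Lambda/2})^{1/3}(e^{-J/2-\Lambda/8})^{2/3}\big]\le C.$$
This extends to $t=T$ by monotone convergence. There are at most $C\delta^{-2}$ cells, so (13) follows from Jensen's inequality. ∎

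### Stratonovich integrals are of order $\delta$

For a constant $R$ to be chosen, let
$$\theta=T\wedge\inf\{t:|X_t-\xi_t|\ge1\ \text{or}\ \operatorname{Var}_0^tk\ge R\},\qquad\mathbf Y=(B^*X,B^*\xi).$$
Let $\Phi$ be a $C^1$ map from $U\times U$ to $U$ or $\mathbb R$, whose derivative is Lipschitz on bounded sets. Put
$$F=\Phi(\mathbf Y),\qquad G_l=D_1\Phi(\mathbf Y)\,Qg_l(Y),\qquad\int F\circ dW^j=\int F\,dW^j+\tfrac12\int G_j\,dt.$$

**Lemma 8.** *For each $j$,*
$$\tilde E_\delta\sup_{t\le\theta}\Big|\int_0^tF\circ dW^j\Big|\le C_{R,\Phi}\,\delta.$$

The integration by parts below, and the separation of the Lévy area, go back to [SV, IW]. The rate comes from freezing the coefficients on the time scale $\delta^2$.

*Proof.* Stop all processes at $\theta$. Then $\mathbf Y$ stays in a fixed bounded set, and
$$d\mathbf Y=\sum_l(Qg_l(Y),0)\,dW^l+d\mathbf V,\qquad\operatorname{Var}\mathbf V\le C.$$

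Apply Taylor's formula along partitions of $[s,t]$ and let the mesh tend to zero. The remainders are controlled by the quadratic variation of $\mathbf Y$, so
$$\Big|F_{s,t}-\int_s^tD\Phi(\mathbf Y)\,d\mathbf Y\Big|\le C(t-s).$$
Thus $dF=\sum_lG_l\,dW^l+dV$ with $\operatorname{Var}V\le C$. The product rule gives
$$\begin{aligned}\int F\circ dW^j={}&FW^j-\int W^jdV-\tfrac12\sum_l\int G_l\,(W^jdW^l-W^ldW^j)\\&-\tfrac12\sum_l\int G_l\,d(W^jW^l).\end{aligned}$$

The first two terms are bounded by $C\delta$. Since $\zeta$ is parallel to $W$,
$$W^jdW^l-W^ldW^j=W^jd\beta^l-W^ld\beta^j.$$
So the third term has expected supremum at most $C\delta$.

For the last term, put $\Sigma=W^jW^l$. Then $|\Sigma|\le\delta^2$ and
$$d\Sigma=W^jd\beta^l+W^ld\beta^j+\kappa\,dt,\qquad|\kappa|\le1+2\delta|\zeta|.$$
By (13), $\tilde E_\delta\int\kappa^2\le C$. Let $o_i$ be the oscillation of $\mathbf Y$ on $[s_i,s_{i+1}]$. By Doob's inequality and (13),
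$$\tilde E_\delta\sum_io_i^2\le C\,\tilde E_\delta\Big(T+\delta^2\int_0^T|\zeta|^2+(\operatorname{Var}\mathbf V)^2\Big)\le C.$$

Let $\bar G_l$ equal $G_l(s_i)$ on $[s_i,s_{i+1})$. Since $G_l$ is a Lipschitz function of $\mathbf Y$, we have $\tilde E_\delta\int|G_l-\bar G_l|^2\le C\delta^2$. BDG and Cauchy–Schwarz then give
$$\tilde E_\delta\Big\|\int(G_l-\bar G_l)\,d\Sigma\Big\|\le C\delta.$$
Finally, summation by parts gives $\|\int\bar G_l\,d\Sigma\|\le C\delta^2(1+\sum_io_i)$. By Cauchy–Schwarz, $\tilde E_\delta\sum_io_i\le C/\delta$. ∎

### Proof of Proposition 6

Put $Z=X-\xi$ and
$$\hat M=M-\int g(Y)\dot h\,dt=\sum_j\int g_j(Y)\circ dW^j,$$
$$J^1=\sum_j\int\langle B^*(X-a),g_j(Y)\rangle\circ dW^j,\qquad J^2=\sum_j\int\langle B^*Z,g_j(Y)\rangle\circ dW^j.$$
Lemma 8 applies to all three processes. From (3)–(5) we get
$$r\operatorname{Var}_0^\theta k\le C_0+|J^1_\theta|,\qquad\tfrac12|Z_t|^2\le C\int_0^t(1+|\dot h|)|Z|^2+J^2_t.$$
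The constant $C_0$ does not depend on $R$, because $|X|\le\|\xi\|+1$ up to time $\theta$.

Choose $R=(C_0+1)/r$. Gronwall's lemma and Lemma 8 give $\tilde E_\delta\sup_{t\le\theta}|Z_t|^2\le C\delta$. If $\theta<T$, then $|Z_\theta|\ge1$ or $|J^1_\theta|\ge1$. Hence $\tilde P_\delta(\theta<T)\le C\delta$. It follows that
$$\|Z\|=O_P(\delta^{1/2}),\qquad\|\hat M\|=O_P(\delta),\qquad\operatorname{Var}k=O_P(1).$$
Since $\|M-m^h\|\le\|\hat M\|+C\|Z\|$, the uniform rates for $M$ and $k$ follow.

It remains to bound $[\hat M]_\alpha$, since $[M-\hat M]_{1/2}\le C$. If $t-s\ge\delta^2$, then
$$|\hat M_{s,t}|\le2\delta^{-1}\|\hat M\|\,(t-s)^{1/2}.$$
If $t-s\le\delta^2$, use $d\hat M=g(Y)\,d\beta+(g(Y)\zeta+c(Y))\,dt$ to get
$$\frac{|\hat M_{s,t}|}{(t-s)^\alpha}\le\Big[\int g(Y)\,d\beta\Big]_\alpha+C+C\delta^{1-2\alpha}\Big(\max_i\int_{s_i}^{s_{i+1}}|\zeta|^2\Big)^{1/2}.$$
The right-hand side is $O_P(1)$ by Kolmogorov's criterion and (13). ∎

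## 5. Proofs of Theorems 4 and 1

**Stronger topologies.** We use the following standard interpolation facts. Uniform convergence together with bounded $\alpha'$-Hölder norms implies convergence in $\mathcal C^\alpha$ for $\alpha<\alpha'$. Uniform convergence together with bounded $q'$-variation implies convergence in $\mathcal V^q$ for $q>q'$.

So Propositions 5 and 6 give parts (b) and (c) of Theorem 4 for bounded Lipschitz coefficients. In the same way, (7) shows that $S$ is continuous.

**Hölder regularity of $X$.** Suppose $A=\partial\varphi$ with $\varphi$ bounded on bounded subsets of $D(\varphi)$. Then $D(\varphi)$ is closed, by lower semicontinuity. Let $u=\Gamma(x,f,m)$ with $\|u\|$, $\|f\|$, $[m]_\alpha$ and $\operatorname{Var}k$ all at most $R$. We claim that $[u]_\alpha\le C_R$. By interpolation, this gives the convergences above with $\mathcal C^\alpha(H)$ as first factor.

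Fix $s<t$ and put $\varrho=(t-s)^\alpha$. Let $u'$ be the solution with zero inputs started from $u_s$ at time $s$. The gradient flow inequality [Br, Ch. III] gives
$$\int_s^t|\dot u'|^2\le\varphi(u_s)-\varphi(u'_t)\le C_R,$$
so $|u'_{s,t}|\le C_R\varrho$. By (4) and (2),
$$\operatorname{Var}_s^tk'\le C_R\varrho,\qquad\operatorname{Var}_s^tk\le C_R(|u_{s,t}|+\varrho).$$
Then (5) and (2) give $|u_t-u_t'|^2\le C_R\varrho(\varrho+|u_{s,t}|)$. Hence $|u_{s,t}|\le C_R\varrho$, as claimed.

**Localization.** For general coefficients, multiply $b$ and $g$ by smooth radial cutoffs, chosen so that $b(u)$ and $g(B^*u)$ are unchanged for $|u|\le R$. By local uniqueness, the original and truncated solutions agree until they leave this ball. The same holds for controlled trajectories.

For (b), restrict to $\{\|X\|<R-1\}$. By Proposition 5, outside an event of vanishing probability the truncated approximation stays in the ball, so it is the original approximation. Then let $R\to\infty$.

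For (c), take $R>\|\xi^h\|+1$ and argue in the same way with Proposition 6. This choice of $R$ and (7) also show that $\mathcal H_*$ is open and that $S$ is continuous on it.

**The support.** By (b), $(X,M,k)$ lies almost surely in the closure of $S(\mathcal H_*)$. By (c), and since $P(\|w-h\|<\delta)>0$, every neighbourhood of every $S(h)$ has positive probability. Smooth paths are dense in the open set $\mathcal H_*$, so they give the same closure. This proves Theorem 4. ∎

**Proof of Theorem 1.** Apply Theorem 4 with $U=H$, $B=\pi$ and $g=\sigma$.

We first check that the two notions of solution agree. The operator $\pi A$ is maximal monotone on $\pi H$, and its domain has interior points there [RoW, Theorems 12.41 and 12.43]; this reduction is also used in [GPS]. By [C], its Skorokhod problem has exactly one solution for each continuous input. The pair $(u,k)$ of Lemma 3 is that solution, because the inequality $\langle u-p,dk-q\,dt\rangle\ge0$ holds for regular data and passes to the limit.

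Consequently
$$X=x+\pi\Big(\int b(X)\,dt+M\Big)-k,\qquad K=k+(I-\pi)\Big(\int b(X)\,dt+M\Big),$$
and the same formulas hold for controlled trajectories.

Choose the Hölder exponent in Theorem 4 close to $1/2$ and the variation exponent close to $1$. Then these formulas define a continuous map into $\mathcal E$, which is locally Lipschitz for the uniform norms. The support of an image measure under a continuous map is the closure of the image of the support. This gives (a)–(c).

Part (d) follows from the last assertion of Theorem 4 and the identity $K=x+\int b(X)\,dt+M-X$. ∎

## 6. Optimality of the exponents

### Proof of Theorem 2(a)

The operator consists of thin boundary layers, each of which pushes inward and also rotates. At suitable step sizes, the approximation is stopped by a layer that the diffusion passes through.

**The operator.** Identify $\mathbb R^2$ with $\mathbb C$. Put $N_j=\exp(8^j)$ and
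$$Au=\sum_{j\ge1}2^{-j}\big(N_j-i\sqrt{N_j}\big)|u|^{N_j}u\quad(|u|<1),\qquad\sigma(u)=-u,\qquad x=e^{-1}.$$
For $F(u)=(N-i\sqrt N)|u|^Nu$ and a direction $z=(p+iq)u$,
$$\langle DF(u)z,z\rangle=|u|^{N+2}\big(N(p^2+q^2)+N^2p^2-N^{3/2}pq\big)\ge0.$$
So $A$ is monotone. The continuous map $I+A$ fixes $0$, commutes with rotations, and tends to infinity in norm as $|u|\uparrow1$. It is therefore onto, and $A$ is maximal by Minty's theorem.

**The radial equation.** Put $f_j(y)=2^{-j}N_je^{-N_jy}$ and $f=\sum_jf_j$. Then $f(0)=\infty$ and $\int_0^\infty f=1$. For a continuous real input $m$, let $y=1+m+\kappa$ be the solution given by Lemma 3 for the maximal monotone operator $-f$ with domain $(0,\infty)$.

For smooth $m$ we have $\kappa=\int f(y)\,dt$. For two smooth inputs, $\kappa-\kappa'$ cannot increase while it exceeds $\|m-m'\|$, since then $y>y'$. Passing to the limit,

$$\|\kappa-\kappa'\|\le\|m-m'\|,\qquad\kappa=\int_0^\cdot f(y)\,dt+L.\tag{14}$$

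Here $L$ is nondecreasing by Fatou's lemma. It is constant on intervals where $y>0$, by uniform convergence. In particular $\int_0^1f(y)<\infty$, so $y>0$ almost everywhere.

Put $\vartheta=\sum_jN_j^{-1/2}\int_0^\cdot f_j(y)\,dt$ and $u=e^{-y+i\vartheta}$. For $m=w$ or $m=w^n$, the chain rule gives
$$du=-u\circ dm-A(u)\,dt-u\,dL.$$
On the support of $dL$ we have $|u|=1$, so $\langle u-p,u\rangle\ge0$ for every $p$ in the disc. Thus $u$ is the solution $X$ when $m=w$, and is $\xi^{w^n}$ when $m=w^n$. A superscript $n$ will refer to $m=w^n$.

**The boundary term is nontrivial.** Let $s(y)=\int_0^y\exp(-2\int_0^zf)\,dz$. Then $e^{-2}\le s'\le1$, $s'(0)=1$ and $s''=-2fs'\in L^1$. The Itô–Tanaka and occupation formulas give
$$0\le s(y_t)=s(1)+\int_0^ts'(y)\,dw+L_t.$$
The martingale has quadratic variation at least $e^{-4}$ at time $1$. By time change, it falls below $-s(1)$ with positive probability. Hence $P(L_1>0)>0$.

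**The limit.** Let $n=\lfloor N_j^2/64^j\rfloor$ and let $j\to\infty$. Put $\Lambda_l=\int_0^1f_l(y)\,dt$, and define $\Lambda_l^n$ likewise. We have
$$\|\dot w^n\|=O_P(8^{-j/2}N_j),\qquad\|w-w^n\|=O_P(8^{3j/2}/N_j).$$

On $[0,1/N_j]$ we have $f\ge2^{-j}N_j/e$, and this exceeds $\|\dot w^n\|$ with probability tending to one. On that event $y^n\ge1/N_j$ throughout $[0,1]$, so

$$\sum_{l>j}\Lambda^n_l\le\sum_{l>j}N_le^{-N_l/N_j}\longrightarrow0.\tag{15}$$

The function $f_l$ has Lipschitz constant $2^{-l}N_l^2$, and $N_{j-1}^2=N_j^{1/4}$. So (14) gives

$$N_j^{1/2}\sum_{l<j}|\Lambda_l^n-\Lambda_l|\le2N_j^{3/4}\|w-w^n\|\longrightarrow0\tag{16}$$

in probability.

Also $\kappa_1^n\to\kappa_1=\sum_l\Lambda_l+L_1$, while $L^n=0$ with probability tending to one. Therefore (15) and (16) imply $\Lambda^n_j\to L_1$. On the other hand, $\sum_{l\ge j}\Lambda_l\to0$. Using (15) and (16) once more,
$$N_j^{1/2}(\vartheta_1^n-\vartheta_1)=\sum_l(N_j/N_l)^{1/2}(\Lambda_l^n-\Lambda_l)\longrightarrow L_1.$$

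By (14), $N_j^{1/2}(y_1^n-y_1)\to0$. Since $N_j\sim\frac12\sqrt n\log n$, we conclude that
$$n^{1/4}(\log n)^{1/2}\,|\xi_1^{w^n}-X_1|\longrightarrow\sqrt2\,e^{-y_1}L_1$$
in probability. ∎

### Proof of Theorem 2(b)

Write $X=(y,z)$ and take $\sigma=(1,0)$. Put $c_l=1/(l(l+1))$ and $A=\partial\varphi$, where
$$\varphi(y,z)=\sum_{l\ge1}c_l\,(y-2^{-l}z)^+\quad\text{if }y\ge0,\qquad\varphi(y,z)=+\infty\quad\text{if }y<0.$$
The origin minimizes $\varphi$, so $\xi^0=0$.

Directional derivatives in the two positive coordinate directions show that every $(p_1,p_2)\in\partial\varphi(y,z)$ satisfies
$$p_1\le1,\qquad p_2\le-\sum_lc_l2^{-l}1_{\{y>2^{-l}z\}}.$$
Consequently $z$ is nondecreasing and, for all $s\le t$ and all $l$,

$$y_t\ge w_{s,t}-(t-s),\qquad z_1\ge c_l2^{-l}\operatorname{Leb}\{t\le1:y_t>2^{-l}z_t\}.\tag{17}$$

Indeed, these statements are immediate for smooth inputs. They pass to uniform limits, the last one by Fatou's lemma.

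Since $h=0$, we have $P_\delta=\tilde P_\delta$. Fix a small $\epsilon>0$ and put $\tau=\epsilon^2\delta^2$. By (17) and Lemma 7,
$$y_t\ge\beta_{t-\tau,t}-\int_{t-\tau}^t(1+|\zeta|)\qquad(t\ge\tau).$$
The probability $p_0=P_\delta(\beta_{t-\tau,t}>2\epsilon\delta)$ is a positive absolute constant. By Markov's inequality and (13),
$$\int_\tau^1P_\delta\Big(\int_{t-\tau}^t(1+|\zeta|)\ge\epsilon\delta\Big)dt\le\frac{C\tau/\delta}{\epsilon\delta}=C\epsilon.$$

Fix $\epsilon$ small enough that $\Theta=\operatorname{Leb}\{t\le1:y_t>\epsilon\delta\}$ satisfies $E_\delta\Theta\ge p_0/2$. Since $\Theta\le1$, it follows that $P_\delta(\Theta\ge p_0/4)\ge p_0/4$.

On this event, fix $l$. If $2^{-l}z_1<\epsilon\delta$, then (17) gives $z_1\ge c_l2^{-l}p_0/4$. So in all cases
$$z_1\ge\min\big(2^l\epsilon\delta,\ c_l2^{-l}p_0/4\big).$$
Choose $l$ with $2^{-l}\asymp\delta^{1/2}\log(1/\delta)$. Then $c_l\asymp\log^{-2}(1/\delta)$, and both terms are of order $\delta^{1/2}/\log(1/\delta)$. ∎
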